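\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{center}
{\Large \bf Smooth Vortex Defects in $N=2,D=4$ Gauged\\[2mm] Supergravity with Hypermultiplets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study half-BPS line defects in four dimensional $N=2$ gauged supergravity with any number of vector multiplets and charged hypermultiplets. For magnetic, axion-free $AdS_2\times S^1$ solutions, we show that the BPS equations follow from a convex Lagrangian. We use this to prove a necessary and sufficient condition for the existence of a smooth defect in a Higgs vacuum, and to prove that the defect is determined by its fluxes. The solutions include vortices with quantized flux and no conical singularity in the bulk or on the boundary, which exist even in theories without flavor symmetry. For mass deformed ABJM theory we establish the existence of a family of defects previously found numerically, and obtain a second family with unit winding.
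\end{abstract}

\section{Introduction}
\label{sec1}

Conformal line defects in three dimensions, such as Wilson lines, vortex lines and monodromy defects, can be studied holographically by realizing their $SO(2,1)\times SO(2)$ symmetry as the isometry of an $AdS_2\times S^1$ fiber \cite{Horowitz}. The circle shrinks at the center of the space. Its period must be chosen so that the center is smooth, and also so that the boundary is conformal to Minkowski space rather than to a cone. For a supersymmetric solution these two requirements need not be compatible.

Gutperle and Vicino \cite{GV} showed that in minimal gauged supergravity only the vacuum meets both. They argued that the same holds with vector multiplets, and asked whether hypermultiplets allow non-singular solutions. Chen, Gutperle and Vicino \cite{CGV} later found that vector multiplets do give regular solutions, which carry a monodromy for a flavor symmetry. Arav, Gauntlett, Jiao, Roberts and Rosen \cite{AGJRR} added one hyperscalar to the STU model and studied monodromy defects in ABJM theory and its mass deformation, mABJM theory. They determined the observables from the boundary conditions and constructed examples numerically, with the hyperscalar nonzero at the center. The same local equations describe spindles \cite{Suh}, for which hyperscalars vanishing at a pole were introduced in \cite{AGPRR5,AGPRR4}. As emphasized in \cite{AGPRR4}, the algebraic conditions at the poles do not guarantee that a solution exists, and existence has been decided by numerical integration. Non-supersymmetric vortices were interpreted as conformal defects in \cite{Dias}, and BPS strings in Minkowski vacua of $N=2$ supergravity were constructed in \cite{Achucarro}.

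In this paper we solve the existence and uniqueness problem for defects with hyperscalars, for a general class of prepotentials, any number of hypermultiplets and all winding numbers. In section \ref{sec2}, we reduce the BPS equations to a convex variational problem and state the classification. The reduction uses variables analogous to those of the AdS bubbles of \cite{CLP}, and the use of convexity follows the spirit of Taubes' work on flat space vortices \cite{Taubes}. In section \ref{sec3}, we prove the classification. In section \ref{sec4}, we apply it to the prepotential used in \cite{GV} and to mABJM theory. In both cases we find smooth vortices which require no flavor symmetry. We discuss the limits of the result in section \ref{sec5}. The Killing spinor equations are reduced in Appendix \ref{appa}, and the equations of motion are verified in Appendix \ref{appb}.

\section{Conformal Defect Solutions with Hypermultiplets}
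\label{sec2}

\subsection{$N=2,D=4$ Gauged Supergravity with Hypermultiplets}

We take $n_V$ vector multiplets with prepotential $F\propto-i\cF(Z)$, where $\cF$ is homogeneous of degree two and real for real arguments. Our solutions have $F^I\wedge F^J=0$, so it is consistent to keep only real sections $X^I$, $I=0,\dots,n_V$, normalized by $\cF(X)=1$. For $Y$ in the open convex cone $\cC$ on which $\cF$ is smooth and positive, define
\begin{equation}
G_{IJ}(Y)=-2\partial_I\partial_J\log\cF(Y),\qquad h_I=2\partial_I\log\cF(Y),\qquad P(h)=\cF(Y)^{-2}.
\end{equation}
We make the following assumption.
\begin{itemize}
\item[(H1)] $G_{IJ}$ is positive definite, $Y\mapsto h$ is a diffeomorphism from $\cC$ onto the interior $\cK$ of the dual cone, and $P\to0$ at the boundary of $\cK$.
\end{itemize}
This holds for $\cF=\prod_I(Y^I)^{\alpha_I}$ with $\alpha_I>0$, $\sum_I\alpha_I=2$, and for any Lorentzian quadratic form. The function $P$ has degree four, and
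\begin{equation}
h\cdot Y=4,\qquad Y^I=\frac{\partial\log P}{\partial h_I},\qquad H^{IJ}\equiv-\frac{\partial^2\log P}{\partial h_I\partial h_J}=G^{IJ}(Y)>0 .
\end{equation}
Hence $\log P$ is strictly concave. Being homogeneous of degree one with convex superlevel sets, $P^{1/4}$ is concave and superadditive. From now on $G_{IJ}$ is evaluated at $X$, and $X_I=G_{IJ}X^J$.

The $n_H$ hypermultiplets parameterize $SU(2,n_H)/S(U(2)\times U(n_H))$, whose coordinates form a $2\times n_H$ matrix. We gauge a compact abelian group and set the second row to zero. This is the fixed locus of a symmetry and hence a consistent truncation. The first row consists of complex scalars $w_a$ in the unit ball, with $Dw_a=dw_a-i\,\zeta^a\!\cdot\! A\,w_a$. We write
\begin{equation}
w_a=e^{p_a/2+i\theta_a},\qquad s_a=\frac{|w_a|^2}{1-|w|^2},\qquad S=\sum_as_a,\qquad \Gamma_{ab}=\frac{\partial s_a}{\partial p_b}=s_a\delta_{ab}+s_as_b .
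\end{equation}
Then $p_a=\partial K/\partial s_a$ for the strictly convex function
\begin{equation}
K(s)=\sum_as_a\log s_a-(1+S)\log(1+S).
\end{equation}
The moment maps, superpotential and composite connection are
\begin{equation}
M_I=\xi_I-s_a\zeta^a_I,\qquad W=\tfrac14M\cdot X,\qquad \cA=\xi\cdot A+s_aD\theta_a ,
\end{equation}
where $\xi_I$ are the Fayet-Iliopoulos parameters. With $8\pi G_N=1$, the general $N=2$ theory \cite{Andrianopoli} reduces to
\begin{align}
e^{-1}\mathcal L&=\tfrac12R-\tfrac14G_{IJ}\partial X^I\!\cdot\partial X^J-\tfrac12G_{IJ}F^I_{\mu\nu}F^{J\mu\nu}-\Gamma_{ab}\left(\tfrac14\partial p_a\!\cdot\partial p_b+D\theta_a\!\cdot D\theta_b\right)-\cV,\nonumber\\
\cV&=\tfrac14\left[G^{IJ}M_IM_J-(M\cdot X)^2+\Gamma_{ab}(\zeta^a\!\cdot X)(\zeta^b\!\cdot X)\right].\label{lag}
\end{align}
The gravitino, gaugino and hyperino variations vanish if a Dirac spinor $\epsilon$ satisfies
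\begin{align}
\left[\nabla_\mu-\tfrac i2\cA_\mu+\tfrac12W\gamma_\mu+\tfrac i8X_IF^I_{\nu\sigma}\gamma^{\nu\sigma}\gamma_\mu\right]\epsilon&=0,\nonumber\\
v^I\left[G_{IJ}\gamma^\mu\partial_\mu X^J-M_I-iG_{IJ}F^J_{\mu\nu}\gamma^{\mu\nu}\right]\epsilon&=0\qquad\text{whenever }v^IX_I=0,\nonumber\\
\left[\gamma^\mu D_\mu w_a+\tfrac12(\zeta^a\!\cdot X)\,w_a\right]\epsilon&=0 .\label{susy}
\end{align}
For the model of section \ref{sec42} these are equations (2.1) and (2.9) of \cite{AGPRR4}, whose gauge fields are $2A^I$ and whose hyperscalar phase is $-\theta$.

A supersymmetric $AdS_4$ vacuum has $M_I=WX_I$ and $(\zeta^a\cdot X)w_a=0$. Hyperscalars which vanish in the vacuum are set to zero, and we assume that the remaining ones Higgs $n_H$ gauge fields.
\begin{itemize}
\item[(H2)] The $\zeta^a$ are linearly independent, and there is $s_*\in(0,\infty)^{n_H}$ such that $M_*=M(s_*)\in\cK$ and $\zeta^a\cdot Y(M_*)=0$.
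\end{itemize}
The vector $\Delta_*=\frac12Y(M_*)\in\cC$ and the $AdS_4$ radius $L$ then satisfy
\begin{equation}
\xi\cdot\Delta_*=2,\qquad\zeta^a\cdot\Delta_*=0,\qquad L^2=P(M_*)^{-1/2}=4\cF(\Delta_*).
\end{equation}
The flavor symmetry of this vacuum has rank $n_V-n_H$.

\subsection{General Model Reduction}

Our ansatz is
\begin{equation}\label{ansatz}
ds^2=e^{2V}ds^2_{AdS_2}+d\rho^2+f^2d\phi^2,\qquad A^I=A^I_\phi\,d\phi,\qquad w_a=\hat w_a\,e^{ik_a\phi},
\end{equation}
where $\phi\sim\phi+2\pi$, $k_a\in\mathbb Z$, and $V,f,A_\phi^I,X^I,\hat w_a$ are real functions of $\rho\ge0$. By a \emph{smooth defect} we mean a supersymmetric solution of this form which is smooth on $AdS_2\times\mathbb R^2$, and for which $V\to\infty$ and $X^I,s_a$ approach their vacuum values as $\rho\to\infty$.

In Appendix \ref{appa} we show that, up to the reflection $\phi\to-\phi$, there is a radial coordinate $r\in[r_c,\infty)$ in which such a solution reads
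\begin{gather}
ds^2=\sqrt P\,ds^2_{AdS_2}+\frac{\sqrt P}{Q}dr^2+n^2\frac{Q}{\sqrt P}d\phi^2,\qquad Q=P(h)-r^2,\nonumber\\
X^I=P^{1/4}Y^I,\qquad A^I=\left(\Lambda^I-\tfrac n2\,rY^I\right)d\phi,\qquad k_a=\zeta^a\cdot\Lambda .\label{sol}
\end{gather}
Here $n>0$ and $\Lambda^I$ are constants and $Y=Y(h(r))$. The BPS equations are equivalent to
\begin{equation}\label{bps}
h_I'=M_I(s),\qquad p_a'=\frac PQ\,z_a,\qquad z_a\equiv\zeta^a\cdot Y ,
\end{equation}
and their solutions preserve half of the supersymmetry. At large $r$ we have $h\sim rM_*$, so the boundary metric is $ds^2_{AdS_2}+n^2d\phi^2$. It has no conical singularity precisely when $n=1$.

Let $\tau=r-r_c$ and introduce functions $y_a(r)$ by $y_a'=s_a$, $y_a(r_c)=0$. The first equation in (\ref{bps}) integrates to
\begin{equation}\label{hy}
h=h_c+\tau\,\xi-y_a\zeta^a .
\end{equation}
We regard $Q$ as a function of $(r,y)$, with partial derivatives $\partial_r$ and $\nabla=(\partial_a)$. The second equation becomes
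\begin{equation}\label{EL}
p_a'=\partial_aU,\qquad U=-\log Q ,
\end{equation}
which is the Euler-Lagrange equation of $K(y')+U(r,y)$. It is defined for $s_a>0$ on the region
\begin{equation}
\Omega=\{(r,y):\ r>r_c,\ h\in\cK,\ Q>0\}.
\end{equation}
The slices of $\Omega$ at fixed $r$ are convex, and
\begin{equation}\label{hess}
\partial_a\partial_bU=\frac PQH(\zeta^a,\zeta^b)+\frac{r^2P}{Q^2}z_az_b\ \ge\ H(\zeta^a,\zeta^b)>0
\end{equation}
as matrices. The Lagrangian is therefore strictly convex in $(y,y')$.

\subsection{Regularity Conditions}

Smoothness of the gauge fields at the center requires $\Lambda=\frac n2r_cY(h_c)$. The remaining regularity conditions, derived in Appendix \ref{appa}, are
\begin{equation}\label{core}
\xi\cdot\Lambda=n+\operatorname{sgn}r_c,\qquad k_a\operatorname{sgn}r_c\ge0,\qquad P(h_c)=r_c^2 .
\end{equation}
Conditions of this kind were obtained for the STU model with one hyperscalar in \cite{AGJRR,AGPRR4}. If $r_c<0$, then $-\Lambda\in\cC$ and $0<-M_*\cdot\Lambda=1-n+s_*\cdot k\le1-n$, so this branch requires $n<1$. We take $r_c>0$ from now on. Then $\Lambda\in\cC$, and homogeneity gives
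\begin{equation}\label{rc}
r_c=\frac{4\cF(\Lambda)}{n^2},\qquad h_{cI}=\frac4n\,\partial_I\cF(\Lambda).
\end{equation}
Thus $\Lambda$ determines the function $Q(r,y)$ and the region $\Omega$. Our main result is the following.

\medskip
\noindent{\it Assume (H1) and (H2), and let $n\ge1$. Up to constant gauge transformations and the reflection $\phi\to-\phi$, smooth defects are in one-to-one correspondence with the vectors $\Lambda\in\cC$ such that
\begin{itemize}
\item[(a)] $\xi\cdot\Lambda=1+n$, and each $k_a=\zeta^a\cdot\Lambda$ is a non-negative integer;
\item[(b)] either $r_c\ge L^2/4$, or there is a continuous path $y(r)$ with $y(r_c)=0$ and non-decreasing components which lies in $\Omega$ for $r_c<r\le L^2/4$.
\end{itemize}
For $0<n<1$ the same statement holds for the defects with $r_c>0$.}
\medskip

The path in (b) is not required to solve any differential equation. The first alternative is the explicit inequality $4\cF(\Lambda)\ge n^2\cF(\Delta_*)$. Since $M_*\cdot\Lambda>0$, the winding numbers obey $s_*\cdot k<1+n$, so only finitely many occur.

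\subsection{Holography}

At the boundary $A\to(\Lambda-n\Delta_*)d\phi$, so $\Lambda$ specifies the total magnetic flux. In particular
\begin{equation}
\frac1{2\pi}\int\zeta^a\cdot F=k_a,\qquad\frac1{2\pi}\int\xi\cdot F=1-n .
\end{equation}
For $n=1$ the R-symmetry flux vanishes and the Higgsed gauge fields carry integer flux. The other $n_V-n_H$ components of $\Lambda$ are flavor monodromies. The choice $n=1$, $\Lambda=\Delta_*$ gives $h=rM_*$, which is the vacuum. By uniqueness, \emph{$AdS_4$ is the only smooth defect with $n=1$ and no flux}. If $n_V=n_H$ there are no flavor monodromies, and the defects are labelled by the integers $k_a$ alone.

Following \cite{GV}, we compute the entanglement entropy \cite{RT} from the surface at a fixed point of $AdS_2$, and subtract the vacuum value at equal circumference $2\pi f$ of the cutoff circle. The area is $2\pi n\tau$. In section \ref{sec32} we show that $h-rM_*$ is bounded, which gives $P^{1/4}=\Delta_*\cdot h/(2L)+O(1/r)$. By (\ref{hy}), $\Delta_*\cdot h=\Delta_*\cdot h_c+2\tau$. The area is therefore $2\pi Lf-4\pi\Delta_*^I\partial_I\cF(\Lambda)+O(1/r)$. Restoring $G_N$,
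\begin{equation}\label{EE}
\Delta S=\frac{\pi L^2}{2G_N}\left(1-\frac{\Delta_*^I\,\partial_I\cF(\Lambda)}{2\cF(\Delta_*)}\right).
\end{equation}
In minimal supergravity $\Lambda=\frac12(1+n)\Delta_*$, and (\ref{EE}) agrees with \cite{GV}. The entanglement entropy of monodromy defects without winding is studied in \cite{Conti}.

\section{Existence and Uniqueness}
\label{sec3}

Condition (a) is necessary by (\ref{core}). Condition (b) is necessary because the solution itself provides the path. We now fix $\Lambda\in\cC$ obeying (a) and prove the rest of the statement. Below, $C$ and $c$ denote positive constants which may change from line to line, and $y\ge0$ is meant componentwise.

Since $\Delta_*\in\cC$ and $\Delta_*\cdot h=\Delta_*\cdot h_c+2\tau$, the points of $\Omega$ with bounded $r$ have $h$ in a bounded set. They also have $P\ge r_c^2$. By (H1), $h$ then lies in a compact convex subset of $\cK$. On it $y$ and the derivatives of $Q$ are bounded, and $H$ is bounded above and below.

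\subsection{The Center}
\label{sec31}

We first show that \emph{any solution of (\ref{EL}) in $\Omega$ on an interval $(r_c,r_1)$ with $y\ge0$ closes off smoothly at $r_c$}. At the point $(r_c,0)$, equation (\ref{rc}) and condition (a) give
\begin{equation}\label{Qc}
Q=0,\qquad\partial_rQ=\lambda,\qquad\partial_aQ=-\lambda k_a,\qquad\lambda\equiv2r_c/n .
\end{equation}
Consider a point of $\Omega$ with $y\ge0$ and small $\tau$. As $k\cdot y\ge0$, strict concavity implies
\begin{equation}
0\le\log\frac{P}{r_c^2}\le\xi\cdot Y(h_c)\,\tau-c\,|h-h_c|^2 .
\end{equation}
It follows that
\begin{equation}\label{near}
|y|\le C\tau^{1/2},\qquad Q\le\lambda\tau+C\tau^2 .
\end{equation}
Along the solution, define a coordinate $x>0$ by $\lambda x\,d/dx=Q\,d/dr$. The second bound gives $(\log x)'\ge1/\tau-C$, and hence $x\le C\tau$ for small $\tau$. Let $N=Q(1+S)$ and $\sigma=\tau+\sum_ay_a$. Because $(\log(1+S))'=s\cdot p'$, we have
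\begin{equation}\label{N}
(\log N)'=\frac{\partial_rQ}{Q}.
\end{equation}
Writing $N=x\tilde N$ and $e^{p_a}=x^{k_a}t_a$, the equations become
\begin{equation}\label{xsys}
\lambda\frac{d\sigma}{dx}=\tilde N,\quad
\lambda\frac{dy_a}{dx}=x^{k_a}t_a\tilde N,\quad
\lambda\frac{d\log\tilde N}{dx}=\frac{\partial_rQ-\lambda}{x},\quad
\lambda\frac{d\log t_a}{dx}=-\frac{\partial_aQ+\lambda k_a}{x}.
\end{equation}

By (\ref{near}), $(r,y)\to(r_c,0)$ as $x\to0$. So $d\log N/d\log x\to1$, which gives $N=O(x^{1/2})$ and $\sigma=O(x^{1/2})$. The last two right-hand sides in (\ref{xsys}) are then $O(x^{-1/2})$. Thus $\tilde N$ and $t_a$ have finite positive limits, and $(\sigma,y)$ is $C^1$ up to $x=0$. If $(\sigma,y)$ is $C^j$, these right-hand sides are $C^{j-1}$ by (\ref{Qc}), so $(\sigma,y)$ is $C^{j+1}$. All the functions are therefore smooth in $x$.

The bound $x\le C\tau$ shows that $d\tau/dx=\tilde N(1-|w|^2)/\lambda$ is positive at $x=0$. Hence $|w|<1$ at the center, and $\tau$ is an equivalent smooth coordinate. We conclude that
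\begin{equation}\label{smooth}
Q=\lambda\tau+O(\tau^2),\qquad|w_a|^2=\tau^{k_a}\times(\text{smooth positive function of }\tau).
\end{equation}
In the coordinate $\sqrt\tau\,e^{i\phi}$ the metric (\ref{sol}) is smooth, with transverse part $2n\,|d(\sqrt\tau e^{i\phi})|^2$ at the origin. The scalars and gauge fields are smooth as well.

\subsection{The Boundary}
\label{sec32}

Set $\varepsilon=1/r$, $\eta=y/r$ and $\bar h=h/r=M(\eta)+\varepsilon(h_c-r_c\xi)$. In the variable $\ell=\log r$, equation (\ref{EL}) is the autonomous system
\begin{equation}\label{auto}
\frac{d\varepsilon}{d\ell}=-\varepsilon,\qquad\frac{d\eta}{d\ell}=s(p)-\eta,\qquad\frac{dp_a}{d\ell}=\frac{P(\bar h)}{P(\bar h)-\varepsilon^2}\,\zeta^a\cdot Y(\bar h).
\end{equation}
The vacuum is the fixed point $\varepsilon=0$, $\eta=s=s_*$. Its exponents are $-1$ and the roots of $\nu(\nu+1)=m^2$, where $m^2>0$ runs over the eigenvalues of the product of the positive matrices $\Gamma_{ab}$ and $H(\zeta^a,\zeta^b)$. The fixed point is hyperbolic, and its slowest decaying exponent $-1$ is simple. By the stable manifold theorem, any solution with $s\to s_*$ satisfies
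\begin{equation}\label{far}
y=rs_*+O(1),\qquad p=p(s_*)+O(1/r).
\end{equation}

Uniqueness now follows. Let $y$ and $\tilde y$ be smooth defects with the same $\Lambda$. Then
\begin{equation}
\big[(p-\tilde p)\cdot(y-\tilde y)\big]'=(p-\tilde p)\cdot(s-\tilde s)+\big(\nabla U(r,y)-\nabla U(r,\tilde y)\big)\cdot(y-\tilde y).
\end{equation}
Both terms on the right are non-negative by convexity. The bracket on the left tends to zero at the center by (\ref{smooth}), and at infinity by (\ref{far}). So both terms vanish identically, and $y=\tilde y$.

\subsection{A Priori Estimates}
\label{sec33}

Assume now that (b) holds. We begin by improving the path. Let $r_1=\max(r_c,L^2/4)$, and continue the path beyond $r_1$ with constant slope $s_*$. It stays in $\Omega$, since superadditivity gives
\begin{equation}
P^{1/4}\ge\sqrt{r_1}+\frac{r-r_1}{L}>\sqrt r\qquad\text{for }r>r_1 .
\end{equation}
By (\ref{Qc}), $(r,0)\in\Omega$ for small $\tau$. The slices are convex, so we may multiply the path by a non-decreasing cutoff function which vanishes near $r_c$. Next add $\epsilon_0\min(\tau,\tau_0)$ to every component, with $\tau_0$ large and then $\epsilon_0$ small, and mollify. The result is a smooth path $\hat y$ in $\Omega$ with the following properties. Its slopes $\hat s_a$ are bounded below by a positive constant and equal $s_{*a}$ at large $r$. Near $r_c$ it is linear in $\tau$, with $Q\ge\lambda\tau/2$.

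We consider solutions of (\ref{EL}) in $\Omega$ on finite intervals $[r_-,r_+]$, where $r_->r_c$, with
\begin{equation}\label{dir}
y(r_\pm)=\hat y(r_\pm).
\end{equation}
These are increasing, so $y\ge0$. Let $\delta=y-\hat y$, $\hat p=p(\hat s)$, and
\begin{gather}
\cE_1=(p-\hat p)\cdot(s-\hat s)\ge0,\qquad\cE_2=\big(\nabla U(r,y)-\nabla U(r,\hat y)\big)\cdot\delta\ge0,\nonumber\\
\omega=\nabla U(r,\hat y)-\hat p' .
\end{gather}
Integrating the derivative of $(p-\hat p)\cdot\delta$ gives
\begin{equation}
\int_{r_-}^{r_+}(\cE_1+\cE_2)\,dr=-\int_{r_-}^{r_+}\omega\cdot\delta\,dr .
\end{equation}
Near the center $\omega=O(1/\tau)$, so $|\omega\cdot\delta|\le C\tau^{-1/2}$ by (\ref{near}). At large $r$ we have $\omega=O(r^{-2})$, because $\zeta^a\cdot Y(M_*)=0$. Moreover $h/r$ is bounded on $\Omega$ at large $r$, and tends to $M_*$ along $\hat y$. On the half of the segment from $\hat y$ to $y$ which is closer to $\hat y$, the vector $h/r$ therefore stays in a fixed compact subset of $\cK$. Since $H$ has degree $-2$, (\ref{hess}) gives
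\begin{equation}\label{coercive}
\cE_2\ge c\,|\delta|^2/r^2\qquad\text{at large }r,
\end{equation}
and so $|\omega\cdot\delta|\le\frac12\cE_2+Cr^{-2}$ there. Altogether
\begin{equation}\label{energy}
\int_{r_-}^{r_+}(\cE_1+\cE_2)\,dr\le C,
\end{equation}
with $C$ independent of $r_\pm$.

We next turn this into pointwise bounds. Fix a compact interval $J\subset(r_c,\infty)$ and $d>0$, and suppose that $J'=J\cap[r_-,r_+]$ has length at least $d$. Constants may now depend on $J$ and $d$, but not on $r_\pm$. Concavity of $\log P$ gives
\begin{equation}
\nabla U(r,y)\cdot\delta\ge\frac{P}{Q}\log\frac{P(r,\hat y)}{P(r,y)} .
\end{equation}
The right side is at least $c/Q$ whenever $Q(r,y)\le\frac12Q(r,\hat y)$. Hence $1/Q\le C(1+\cE_2)$ on $J'$. The integral of $S$ is bounded because $y$ is, so
\begin{equation}\label{L1}
\int_{J'}\left(\cE_1+S+\frac1Q\right)dr\le C .
\end{equation}
Every subinterval of $J'$ of length $d$ thus contains a point where the integrand is at most $C/d$. We call such a point good. When $S$ is bounded, $\cE_1\to\infty$ if any $s_a\to0$. So $p$ and $\log N$ are bounded at good points. By (\ref{EL}) and (\ref{N}) their derivatives are bounded by $C/Q$. Then (\ref{L1}) shows that
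\begin{equation}\label{pN}
|p|+|\log N|\le C\qquad\text{on all of }J'.
\end{equation}

It remains to exclude $Q\to0$ and $S\to\infty$ at fixed $N$. We have $(\log(1+S))'=(P/Q)\,s\cdot z$. At an interior maximum of $S$, therefore, $s\cdot z=0$ and
\begin{equation}
0\ge(s\cdot z)'=\frac PQ\Gamma_{ab}z_az_b-H(s_a\zeta^a,\xi-s_b\zeta^b).
\end{equation}
By the Cauchy-Schwarz inequality $H(s_a\zeta^a,s_b\zeta^b)\le H(\xi,\xi)$. The $\zeta^a$ are independent, so $S\le C$ at such a maximum. We also have $S\le C$ at good points. The same holds at $r_\pm$ if they lie in $J$, by (\ref{dir}) and (\ref{pN}). Hence $S\le C$ between any two points of these last two kinds. There, $Q=N/(1+S)$ and $s_a=e^{p_a}(1+S)$ are bounded below. In other words, \emph{between such points $(r,y,s)$ stays in a fixed compact subset of $\Omega\times(0,\infty)^{n_H}$}.

\subsection{Construction of the Solution}

Fix $r_-$, and let $y(r;u)$ solve (\ref{EL}) with initial value $\hat y(r_-)$ and initial slope $u$. The map
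\begin{equation}
\Phi(r_+,u)=\frac{y(r_+;u)-\hat y(r_+)}{r_+-r_-}
\end{equation}
extends smoothly to $r_+=r_-$, where it equals $u-\hat s(r_-)$. Its derivative with respect to $u$ is invertible also for $r_+>r_-$. Indeed, a vector in the kernel gives a solution $\beta$ of $(\Gamma^{-1}\beta')'=(\nabla^2U)\beta$ which vanishes at both ends. Multiplying by $\beta$ and integrating shows that $\beta=0$.

By the implicit function theorem, the set of $r_+>r_-$ for which (\ref{dir}) is solvable is open and contains all $r_+$ close to $r_-$. By section \ref{sec33} it is closed in $(r_-,\infty)$. So (\ref{dir}) is solvable for every $r_+$.

Now let $r_-\to r_c$ and $r_+\to\infty$. Any compact subinterval of $(r_c,\infty)$ eventually lies between two good points of a slightly larger interval $J$. A subsequence therefore converges, with its derivatives, uniformly on compact sets. The limit solves (\ref{EL}) in $\Omega$ on $(r_c,\infty)$, with $y\ge0$ and $s_a>0$. By section \ref{sec31} it is smooth at the center.

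By (\ref{coercive}), (\ref{energy}) and Fatou's lemma, $\cE_1+|\delta|^2/r^2$ is integrable at infinity. There are thus points $r_j\in[j,j+1]$ along which it tends to zero. At large $r$, $\cE_1$ is a function of $s$ which increases strictly along rays from $s_*$. It follows that $(\varepsilon,\eta,s)\to(0,s_*,s_*)$ along $r_j$. The gaps $\log(r_{j+1}/r_j)$ tend to zero, so by continuous dependence on initial data the whole trajectory of (\ref{auto}) converges to the fixed point. The solution is a smooth defect, which completes the proof.

\section{Examples}
\label{sec4}

\subsection{$F=-iZ^0Z^1$}

We add one hypermultiplet to the model of \cite{GV}, so that $\cF=Y^0Y^1$ and $\sqrt P=h_0h_1/4$. There is no flavor symmetry. After rescaling or exchanging the $Y^I$ and setting $L=1$, every gauging which obeys (H2) has the form
\begin{equation}
\zeta=(e,-e),\qquad\xi=(2+es_*,\,2-es_*),\qquad e,s_*>0 .
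\end{equation}
Condition (a) gives $\Lambda^{0,1}=\frac14(1+n-ks_*)\pm\frac k{2e}$. From (\ref{hy}) and (\ref{rc}),
\begin{equation}
\sqrt P-r=g(\tau)-u^2,\qquad g=\tau^2+\frac{1-ks_*}{n}\tau+\frac{k^2}{e^2n^2},\qquad u=\frac k{en}-\frac e2(s_*\tau-y).
\end{equation}
A solution can exist only if $g>0$ for all $\tau>0$. Conversely, suppose this holds. Take $y=0$ until $u$ reaches zero at $\tau=\tau_1$, and then keep $u=0$ by giving $y$ slope $s_*$. On the first piece
\begin{equation}
g-u^2=\tau\left[\frac1n+\left(1-\frac{e^2s_*^2}4\right)\tau\right].
\end{equation}
The bracket is linear in $\tau$ and positive at both $0$ and $\tau_1$, so (b) holds. Combining $\Lambda\in\cC$ with $g>0$, we find that for $n\ge1$ a smooth defect of winding $k\ge0$ exists if and only if
\begin{equation}\label{window}
k\left(s_*+\frac2e\right)<1+n\qquad\text{and}\qquad k\left(s_*-\frac2e\right)<1 .
\end{equation}

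For $n=1$ and $k\ge1$ these are half-BPS vortices with no conical singularity in the bulk or on the boundary. Their holonomy at infinity acts trivially on every supergravity field. This answers the question of \cite{GV} about hypermultiplets in the model considered there. Their entropy (\ref{EE}) is $\Delta S=\pi L^2ks_*/(4G_N)$.

For example, with $n=1$, $e=4$ and $s_*=1/4$ there are exactly two vortices, $k=1$ and $k=2$. With $n=1$, $e=8$ and $s_*=3/2$, the value $k=1$ obeys the first inequality in (\ref{window}) but not the second. All conditions at the center then hold, but there is no solution. Thus (b) is independent of (a).

\subsection{$F=-2i\sqrt{Z^0Z^1Z^2Z^3}$}
\label{sec42}

The truncation of maximal gauged supergravity studied in \cite{BMP,AGJRR} has $P=h_0h_1h_2h_3$, $\xi=(1,1,1,1)$ and $\zeta=(1,-1,-1,-1)$. The vacuum $w=0$ is dual to ABJM theory. The Higgs vacuum is dual to mABJM theory and has
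\begin{equation}
s_*=\tfrac12,\qquad\Delta_*=\left(1,\tfrac13,\tfrac13,\tfrac13\right),\qquad L^2=\frac4{3\sqrt3}.
\end{equation}
In (\ref{auto}) we get $m^2=4$, and the decaying exponent $-\frac12(1+\sqrt{17})$ matches the known spectrum \cite{AGJRR}. Condition (a) reads
\begin{equation}\label{mabjm}
2\Lambda^0=1+n+k,\qquad2(\Lambda^1+\Lambda^2+\Lambda^3)=1+n-k,\qquad\Lambda^I>0 .
\end{equation}
Along the path $y=0$,
\begin{equation}\label{stu}
\frac Q{r_c^2}=\prod_I\left(1+\frac{2\Lambda^I\tau}{nr_c}\right)-\left(1+\frac\tau{r_c}\right)^2>\frac{2\tau}{nr_c}+\frac{(2n+1-k^2)\,\tau^2}{n^2r_c^2},
\end{equation}
so (b) holds whenever $k^2\le2n+1$. For $k=0$ this proves existence and uniqueness of the main branch mABJM defects of \cite{AGJRR}, for every $n>0$ and every $\Lambda$ obeying (\ref{mabjm}).

For $n=1$, equation (\ref{mabjm}) allows only $k=0$ and $k=1$. The smooth defects therefore form exactly two families, each parameterized by an open triangle. The $k=1$ family lies outside the class considered in \cite{AGJRR}. It contains one $SU(3)$ invariant solution,
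\begin{equation}
\Lambda=\left(\tfrac32,\tfrac16,\tfrac16,\tfrac16\right),\qquad\Delta S=\frac{\pi L^2}{2G_N}\left(1-\frac{5\sqrt3}{12}\right).
\end{equation}
This is the only non-trivial smooth defect with $n=1$ in the $SU(3)$ invariant truncation. Its holonomy $\exp2\pi i(\Lambda-\Delta_*)$ acts trivially on the fields of the truncation, although it acts on $S^7$ as a rotation of order six.

The ABJM defects with position dependent masses, also found numerically in \cite{AGJRR}, follow by comparison. Let $k^2\le2n+1$, and let $y_H$ be the mABJM solution, with $|w|^2\sim c_H\tau^k$ at the center. We claim that for each $0<c_0<c_H$ there is a smooth solution with the same $\Lambda$ and $|w|^2\sim c_0\tau^k$ which approaches the ABJM vacuum.

For prescribed $\tilde N(0)$ and $t(0)$, the integral form of (\ref{xsys}) is a contraction on continuous functions $(\tilde N,t)$ over a short interval. It conserves $Q-N(1-e^p)=0$, so it yields a local solution of (\ref{EL}) with the required amplitude. Initially $p<p_H$ and $y<y_H$. By convexity $p_H-p$ is non-decreasing as long as $y\le y_H$. Hence $p\le p_H-\log(c_H/c_0)$ and $0<y<y_H$ persist. Log-concavity of $P$ gives $Q\ge\min\{Q(r,0),Q(r,y_H)\}>0$, so the solution exists for all $r$. Finally $\limsup s<s_*$, and $\zeta\cdot Y(M(s))<0$ for $0\le s<s_*$. Thus $p'\le-c/r$ at large $r$, so $w\to0$ and $h/r\to\xi$, as claimed. For $n=1$ this gives the line of solutions of \cite{AGJRR}, with $\zeta\cdot A\to d\phi$, and a second line with $\zeta\cdot A\to2\,d\phi$.

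\section{Discussion}
\label{sec5}

We have classified the smooth half-BPS defects of the form (\ref{ansatz}) in the Higgs vacua of the theories (\ref{lag}). There is at most one defect for given fluxes, and it exists exactly when conditions (a) and (b) hold. In the absence of flux and of conical singularities the solution is $AdS_4$, which extends the rigidity found in \cite{GV} for minimal supergravity. Charged hypermultiplets add sectors with quantized flux. These contain non-singular defects even when no flavor monodromy is available.

The solutions we construct solve the full $N=2$ theory, but uniqueness and non-existence have been proved only within our ansatz. We have not treated axions, electric or rotating defects, the second row of hyperscalars, non-abelian gaugings, or the branch $r_c<0$ which occurs for $n<1$. The Lagrangian $K+U$ also governs spindles with hyperscalars, so it may be useful for proving the existence criterion proposed on numerical grounds in \cite{AGPRR4}. It would also be interesting to identify the $k=1$ line operators in mABJM theory.

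\appendix

\section{Clifford Algebra Basis and BPS Equations}
\label{appa}

We use the basis of \cite{Suh}, namely $\gamma_m=\tilde\gamma_m\otimes\sigma_3$ along $AdS_2$, $\gamma_2=1\otimes\sigma_1$ and $\gamma_3=1\otimes\sigma_2$, with $e^2=d\rho$ and $e^3=fd\phi$. The spinor is expanded in terms $\epsilon=\psi\otimes e^{ij\phi/2}\chi(\rho)$ with $\hat\nabla_m\psi=\frac\kappa2\tilde\gamma_m\psi$ and $\kappa=\pm1$, which decouple. Reversing the signs of $A^I$, $k_a$ and $j$, together with $\chi\to\sigma_1\chi$, flips $\kappa$. Up to $\phi\to-\phi$ we may therefore take $\kappa=-1$. The two complex solutions for $\psi$ give four real supercharges.

Write $F^I=b^Ie^2\wedge e^3$ and $T=\frac14X_Ib^I$, and let a dot denote $d/d\rho$. Equations (\ref{susy}) become
\begin{align}
\big[\dot V\sigma_1+W-(e^{-V}+2T)\sigma_3\big]\chi&=0,\nonumber\\
\dot\chi+\big(\tfrac12W\sigma_1-iT\sigma_2\big)\chi&=0,\nonumber\\
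\big[j-\cA_\phi-\dot f\sigma_3-ifW\sigma_2+2fT\sigma_1\big]\chi&=0,\nonumber\\
v^I\big[G_{IJ}\dot X^J\sigma_1-M_I+2G_{IJ}b^J\sigma_3\big]\chi&=0,\nonumber\\
\big[\dot{\hat w}_a\sigma_1+if^{-1}D_\phi\theta_a\,\hat w_a\sigma_2+\tfrac12(\zeta^a\!\cdot X)\hat w_a\big]\chi&=0 .
\end{align}
The coefficients are real, so we can take $\chi=|\chi|(\cos\frac\alpha2,-\sin\frac\alpha2)^T$. Projecting along and orthogonally to $\chi$ gives $|\chi|\propto e^{V/2}$ and
\begin{gather}
\dot V=W\sin\alpha,\qquad2T=W\cos\alpha-e^{-V},\qquad\dot\alpha=2W\cos\alpha-e^{-V},\label{A1}\\
\dot f\sin\alpha=f(W+2T\cos\alpha),\qquad j-\cA_\phi=\dot f\cos\alpha+2fT\sin\alpha,\label{A2}\\
v^IG_{IJ}\dot X^J=-v\cdot M\sin\alpha,\qquad2v^IG_{IJ}b^J=v\cdot M\cos\alpha,\label{A3}\\
\dot{\hat w}_a\sin\alpha=\tfrac12(\zeta^a\!\cdot X)\hat w_a,\qquad f\dot{\hat w}_a\cos\alpha=D_\phi\theta_a\,\hat w_a.\label{A4}
\end{gather}

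By (\ref{A1}) and (\ref{A2}), $e^V\sin\alpha/f$ is constant. It is positive, since $V\to\infty$ and $W\to1/L$, and we call it $1/n$. In particular $\sin\alpha>0$ for $\rho>0$, so by (\ref{A4}) the $\hat w_a$ have no zeros there. Define
\begin{equation}
r=e^{2V}\cos\alpha,\qquad h_I=e^VX_I .
\end{equation}
Then $Y=e^{-V}X$, $P=e^{4V}$, $Q=P\sin^2\alpha$ and $\dot r=e^V\sin\alpha$, which gives the metric in (\ref{sol}). Since $dr/de^V=1/W\to L$, the coordinate $r$ runs to infinity.

Using $\dot X_I=-G_{IJ}\dot X^J$, the first equations in (\ref{A1}) and (\ref{A3}) combine to $h'=M$. The second ones combine to
\begin{equation}\label{flux}
2\sqrt P\,G_{IJ}b^J=rM_I-h_I ,
\end{equation}
that is, $2b=-(rY)'$. As $A_\phi'=nb$, this gives the gauge fields in (\ref{sol}). Equations (\ref{A4}) become $p_a'=Pz_a/Q$ and $D_\phi\theta_a=\frac n2rz_a$, and the latter is $k_a=\zeta^a\cdot\Lambda$. The second equation in (\ref{A2}) reduces to $j=\xi\cdot\Lambda-n$. Each step is reversible.

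At a smooth center $f=0$, $\dot f=1$, $\cA_\phi=0$ and $\cos\alpha=\operatorname{sgn}r_c$. Then (\ref{A2}) gives $j=\operatorname{sgn}r_c$. Equation (\ref{A4}) gives $\rho\dot{\hat w}_a/\hat w_a\to k_a\operatorname{sgn}r_c$, which must be non-negative. These are the conditions (\ref{core}). For $r_c>0$ the spinor in the Cartesian frame is $e^{V/2}\psi\otimes(\cos\frac\alpha2,-e^{i\phi}\sin\frac\alpha2)^T$, which is smooth by (\ref{smooth}).

\section{Equations of Motion}
\label{appb}

We check that (\ref{sol}) and (\ref{bps}) solve the field equations of (\ref{lag}). Let
\begin{equation}
E=\sqrt P,\qquad m_1=M\cdot Y=4V',\qquad m_2=H(M,M),\qquad m_3=\Gamma_{ab}z_az_b .
\end{equation}
On functions of $r$ the Laplacian is $E^{-1}\frac d{dr}Q\frac d{dr}$. The BPS equations and (\ref{flux}) give
\begin{gather}
M'=-\frac PQ\zeta^a\Gamma_{ab}z_b,\qquad Q'=Pm_1-2r,\qquad m_1'=-m_2-\frac PQm_3,\nonumber\\
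\cV=\frac E4(m_2-m_1^2+m_3),\qquad G(b,b)=\frac{4-2rm_1+r^2m_2}{4E},\qquad G(X',X')=m_2-\frac{m_1^2}4 .\label{ids}
\end{gather}
The Maxwell equations are $(2EG_{IJ}b^J)'=-2\zeta_I^a\Gamma_{ab}D_\phi\theta_b\,P/(nQ)$. Both sides equal $rM_I'$. The equations for $\theta_a$ hold by symmetry.

For the vector multiplet scalars, let $v^IX_I=0$, $\nu^I=G^{IJ}M_J$ and $B=v^I\partial_IG_{JK}\nu^J\nu^K$. We use $X'=V'X-e^{-V}\nu$ and $X^K\partial_IG_{JK}=-2G_{IJ}$. The four terms in the variation along $v$ are
\begin{align}
\tfrac12v^I\nabla^\mu(G_{IJ}\partial_\mu X^J)&=-\frac{e^{V}}{2P}\left[(Q'-2V'Q)\,v\cdot M+Q\,v\cdot M'\right],\nonumber\\
-\tfrac14v^I\partial_IG_{JK}\,\partial X^J\!\cdot\partial X^K&=-\frac Q{4P}\left[B+4e^VV'\,v\cdot M\right],\nonumber\\
-v^I\partial_IG_{JK}\,b^Jb^K&=-\frac1{4P}\left[r^2B+4re^V\,v\cdot M\right],\nonumber\\
-v^I\partial_I\cV&=\frac B4+\frac{e^V}2\left[m_1\,v\cdot M-\Gamma_{ab}(\zeta^a\!\cdot v)z_b\right].
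\end{align}
They sum to zero by (\ref{ids}). For the hyperscalars, $\partial\Gamma_{ab}/\partial p_c$ is totally symmetric. Set $Z_c=z_az_b\,\partial\Gamma_{ab}/\partial p_c$ and $R_c=\Gamma_{cb}[m_1z_b-H(\zeta^b,M)]$. The terms in the variation of $p_c$ are
\begin{align}
\tfrac12\nabla^\mu(\Gamma_{cb}\partial_\mu p_b)&=\frac E2\left(R_c+\frac PQZ_c\right),\nonumber\\
-\frac{\partial\Gamma_{ab}}{\partial p_c}\left(\tfrac14\partial p_a\!\cdot\partial p_b+D\theta_a\!\cdot D\theta_b\right)&=-\frac E4\,\frac{P+r^2}Q\,Z_c,\nonumber\\
-\frac{\partial\cV}{\partial p_c}&=-\frac E4Z_c-\frac E2R_c ,
\end{align}
and they also sum to zero.

The $AdS_2$ components of the Einstein equations, and the difference of the $22$ and $33$ components, are
\begin{align}
-\frac1E-\frac{(Qm_1)'}{4E}&=\cV-G(b,b),\nonumber\\
-\frac{2Q}E\,e^{-V}(e^V)''&=\frac Q{2E}\left[G(X',X')+\Gamma_{ab}p_a'p_b'\right]-\frac2{f^2}\Gamma_{ab}D_\phi\theta_aD_\phi\theta_b .
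\end{align}
The first follows from (\ref{ids}). In the second, both sides equal $\frac Q{2E}\left(m_2-\frac14m_1^2+\frac PQm_3\right)\ge0$. So $e^V$ is concave in $r$, and since it is unbounded, $V'>0$. The contracted Bianchi identity states that $V'$ times the sum of the $22$ and $33$ equations vanishes. This gives the last Einstein equation.

\end{document}
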